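\documentclass[conference,onecolumn]{IEEEtran}
\usepackage{amssymb,amsfonts,amsmath,bm,cite}

\newtheorem{theorem}{\textbf{Theorem}}[section]
\newtheorem{lemma}{\textbf{Lemma}}[section]
\newtheorem{proposition}{\textbf{Proposition}}[section]
\newtheorem{remark}{\textbf{Remark}}[section]

\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Id}{\mathbf{Id}}
\newcommand{\bPhi}{\bm{\Phi}}
\newcommand{\bSig}{\bm{\Sigma}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\be}{\mathbf{e}}
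\newcommand{\bt}{\mathbf{t}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}

\begin{document}

\title{The Mutual Information in Random Linear Estimation Without Overlap Concentration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Barbier, Macris, Maillard and Krzakala proved the replica formula for the mutual information of noisy linear estimation when the measurement matrix is a Gaussian matrix multiplied by a product of independent random matrices. We give a short and self-contained proof of their theorem. Measurements are added one at a time. The upper bound follows from the maximum entropy property of the Gaussian law. For the lower bound we pass to the R\'enyi entropy of order slightly above one, for which H\"older's inequality does the work usually done by the concentration of the free energy and of the overlap. Neither concentration result is needed, and as a consequence the left factor of the measurement matrix only has to satisfy a spectral condition.
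\end{abstract}

\bigskip

In random linear estimation, an unknown vector $\bX\in\RR^n$ is observed through
\begin{equation}\label{model}
\bY=\sqrt{\frac{\lambda}{n}}\,\bPhi\bX+\bZ\in\RR^m .
\end{equation}
Here $\bPhi$ is a known random $m\times n$ matrix, $\lambda>0$, the noise $\bZ$ is a standard Gaussian vector, and $\bX,\bPhi,\bZ$ are independent. The entries of $\bX$ are i.i.d. with a law $P_0$ supported in $[-K,K]$, and $\rho\equiv\EE X_1^2$. The question is to find the limit of
\[
i_n\equiv\frac1n I(\bX;\bY\,|\,\bPhi)
\]
as $n\to\infty$ with $m/n\to\alpha\in(0,\infty)$.

The replica method predicts a single-letter answer, both for i.i.d. matrices \cite{Tanaka} and for rotationally invariant ones \cite{TUK,TCVS}. Barbier, Macris, Maillard and Krzakala \cite{BMMK} proved the prediction for a large class of correlated matrices. Their argument, like the other approaches to this model recalled below, rests on showing that an order parameter of the posterior concentrates. The purpose of this paper is to prove their theorem without that step.

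\section{Result and related works}

Let $I(r)\equiv I(X;\sqrt r X+Z)$, where $X\sim P_0$ and $Z\sim\mathcal N(0,1)$ are independent. Let $\mathcal R_\bR$ be the R-transform of the limiting spectral law of $\bR\equiv\frac1n\bPhi^\intercal\bPhi$ (see Section~\ref{sec:rmt}). The prediction is expressed through the replica symmetric potential
\begin{equation}\label{potential}
i_{\rm RS}(E,r;\lambda)\equiv I(r)+\frac12\int_0^{\lambda E}\mathcal R_\bR(-z)\,dz-\frac{rE}{2}.
\end{equation}

\subsection{Main result}

As in \cite{BMMK}, we take
\begin{equation}\label{decomp}
\bPhi=\bPhi'\bW,
\end{equation}
where $\bW$ is $m\times n$ with i.i.d. $\mathcal N(0,1/n)$ entries and $\bPhi'$ is an independent $m\times m$ matrix. The case treated in \cite{BMMK} is
\begin{equation}\label{product}
\frac{\bPhi'}{\sqrt n}=\frac{\bB_1}{\sqrt n}\cdots\frac{\bB_\ell}{\sqrt n},
\end{equation}
where $\ell$ is fixed and the $\bB_j$ are independent, each with i.i.d. entries whose law is bounded or standard Gaussian. We have written out the normalization under which $\bR$ has a limiting spectrum. The factors need not be centered. They may be rectangular, provided that each dimension divided by $n$ has a limit in $(0,\infty)$.

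We use only the following property of the empirical spectral law $\tau_n$ of $\bT\equiv\frac1n\bPhi'^\intercal\bPhi'$. It is checked for \eqref{product} in the Appendix.

\smallskip
\noindent\textbf{(H)} \emph{The law $\tau_n$ converges weakly, in probability, to a deterministic law $\tau$, and $\EE\int_{(b,\infty)}\ln(1+x)\,\tau_n(dx)\to0$ for some $b\in(0,\infty)$.}
\smallskip

\begin{theorem}[Replica formula]\label{thm}
Let $P_0$ be compactly supported and let $\bPhi$ be given by \eqref{decomp}. If $\bPhi'$ is of the form \eqref{product}, or more generally satisfies (H), then
\[
\lim_{n\to\infty}i_n=\inf_{r\ge0}\ \sup_{E\in[0,\rho]}i_{\rm RS}(E,r;\lambda).
\]
\end{theorem}

\begin{remark}[Idea of the proof]
A new measurement with signal to noise ratio $t$ brings at most $\frac12\ln(1+tM)$ nats, where $M$ is the current mean-square error per coordinate. Moreover, $M/2$ is the slope of the normalized information along a Gaussian side channel. These two facts give the upper bound. The converse is harder because the slope determines only the \emph{mean} of the squared error, while the logarithm is concave. This is where concentration normally enters. An increment of R\'enyi entropy, on the other hand, controls an \emph{exponential moment} of the squared error, and hence its lower tail. That is all the converse requires. The R\'enyi entropy of order $1+\theta$ lies below the Shannon entropy and is additive over independent coordinates, so the limit $\theta\to0$ has to be taken only for the scalar channel.
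\end{remark}

\begin{remark}[The assumption on $\bPhi'$]
It is remarked in \cite{BMMK} that a spectral hypothesis on $\bPhi'$ would be enough if concentration of the interpolating free energy were assumed. Under (H), Theorem~\ref{thm} needs no such assumption.
\end{remark}

\subsection{Related works}

For i.i.d. Gaussian matrices, an upper bound was obtained by interpolation in \cite{KM}, and the full formula was proved under conditions on the prior in \cite{BDMK,RP}. The adaptive interpolation method \cite{BM,GLM} gave a simpler and more general proof, and it is the method of \cite{BMMK}. It proceeds through a sum rule obtained by Gaussian integration by parts, concentration of the free energy, concentration of the overlap under a perturbation, and a differential equation for the interpolation path whose Jacobian must be controlled. None of these four steps appears below. The Hamilton--Jacobi approach of Mourrat \cite{Mourrat}, applied to multi-layer models by Chen and Xia \cite{CX}, dispenses with the adaptive path but keeps both concentration estimates. El Alaoui and Krzakala \cite{EK} avoid overlap concentration in the spiked Wigner model, by a different argument based on the Franz--Parisi potential.

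The closest earlier work is that of Reeves and Pfister \cite{RP}. The plan of adding measurements one by one and comparing each increment with $\frac12\ln(1+M)$ is theirs. They carry it out with decorrelation and concentration estimates for the posterior and a conditional central limit theorem \cite{Reeves}, and they identify the limit under a single-crossing condition. We identify the limit by a discrete comparison argument. It takes from \cite{Mourrat} the view of the side channel as the space variable of a Hamilton--Jacobi equation, and it is of the kind used for monotone difference schemes \cite{CL}. Related comparisons have recently been used for perceptrons, together with spin glass tools \cite{CM,CCGM}.

Two further ingredients are classical. Random projections of a high-dimensional law are close to Gaussian mixtures \cite{Sudakov,DF}, and the error can be bounded through the top eigenvalue of the second moment matrix \cite{DHV}. Step~3 of Lemma~\ref{lem:key} is a version of this argument. Using the R\'enyi entropy \cite{Renyi} amounts to keeping a small real number of replicas, as was done for spin glasses in \cite{Talagrand}. To our knowledge, what is new is the one-sided inequality of Lemma~\ref{lem:key} between R\'enyi increments, and its use in place of concentration.

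We do not treat rotationally invariant matrices outside the class \eqref{decomp}. For these, see \cite{LFSW}, which proves the formula under a high-temperature condition.

\section{Proof by adding one measurement at a time}

\subsection{Sequential estimation problem}

Fix deterministic gains $\bt=(t_1,\dots,t_m)\in[0,\infty)^m$ and let $\bw_1,\dots,\bw_m$ be the rows of $\bW$. For $0\le k\le m$ and $r\ge0$, consider the observations
\begin{equation}\label{channels}
\begin{cases}
Y_\mu=\sqrt{t_\mu}\,\bw_\mu\cdot\bX+Z_\mu, & \mu=1,\dots,k,\\
\widetilde\bY=\sqrt r\,\bX+\widetilde\bZ,
\end{cases}
\end{equation}
with independent standard Gaussian noises. Set
\[
f_k(r)\equiv\frac1nI(\bX;Y_1,\dots,Y_k,\widetilde\bY\,|\,\bW),
\qquad
G_k(E)\equiv\frac1n\sum_{\mu=k+1}^m\ln(1+t_\mu E).
\]
Then $f_0=I$, and the quantity of interest is $i_n(\bt)\equiv f_m(0)$. For a bounded function $G$ on $[0,\rho]$ write
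\[
\mathcal I[G]\equiv\inf_{r\ge0}\ \sup_{E\in[0,\rho]}\Big\{I(r)+\frac12G(E)-\frac{rE}2\Big\}.
\]
We will prove that for every $t_*<\infty$,
\begin{equation}\label{goal}
\sup_{\bt\in[0,t_*]^m}\big|\,i_n(\bt)-\mathcal I[G_0]\,\big|\longrightarrow0 .
\end{equation}

\subsection{Reduction by random matrix theory}\label{sec:rmt}

We first check that \eqref{goal} implies the theorem. To read the potential \eqref{potential} we need the Mar\v{c}enko--Pastur theorem \cite{MP,Silverstein}, in the following form.

\smallskip
\noindent\textbf{(MP)} \emph{Let $\bB$ be $N'\times N$ with i.i.d. entries of a fixed centered law of variance one, where $N'/N\to a\in(0,\infty)$. Let $\bD$ be an independent positive semidefinite matrix whose spectral law converges weakly in probability to a deterministic law $\sigma$. Then the spectral law of $\frac1N\bB^\intercal\bD\bB$ converges in the same sense to a deterministic law, whose Stieltjes transform $g$ satisfies $z=-1/g(z)+a\int\frac{x}{1+xg(z)}\sigma(dx)$.}
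\smallskip

The R-transform is defined by $\mathcal R(-z)=g^{-1}(z)+1/z$ near $0$ and by analytic continuation along $z>0$. Since $\bR=\bW^\intercal\bT\bW$, we get $\mathcal R_\bR(-z)=\alpha\int\frac{x}{1+zx}\tau(dx)$, as in \cite{BMMK}. The limit claimed in Theorem~\ref{thm} is therefore $\mathcal I[G]$, with
\[
G(E)\equiv\alpha\int\ln(1+\lambda Ex)\,\tau(dx).
\]

Take a singular value decomposition $\sqrt{\lambda/n}\,\bPhi'=\bO\,{\rm diag}(\sqrt{t_\mu})\,\bN^\intercal$, so that the $t_\mu$ are the eigenvalues of $\lambda\bT$. The law of $(\bX,\bY)$ given $(\bPhi',\bW)$ depends only on $\bPhi$, so we may condition on both factors in $i_n$. Given $\bPhi'$, the pair $(\bN^\intercal\bW,\bO^\intercal\bZ)$ has the law of $(\bW,\bZ)$. Multiplying $\bY$ by $\bO^\intercal$ thus gives $i_n=\EE\,i_n(\bt)$.

By (H), $\tau$ is supported in $[0,b]$, and after increasing $b$ it has no atom at $b$. Let $\bt'$ be obtained from $\bt$ by setting the gains above $\lambda b$ to zero. Put the corresponding measurements last and apply Lemma~\ref{lem:shannon} below with $r=0$. This gives
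\[
0\le i_n(\bt)-i_n(\bt')\le\frac m{2n}\int_{(b,\infty)}\ln(1+\lambda\rho x)\,\tau_n(dx).
\]
The expectation of the right side vanishes by (H), since $\ln(1+\lambda\rho x)\le(1+\lambda\rho)\ln(1+x)$. For the gains $\bt'$ we have $G_0(E)=\frac mn\int_{[0,b]}\ln(1+\lambda Ex)\tau_n(dx)$, which tends to $G(E)$ in probability for each $E$. These functions are uniformly bounded and uniformly Lipschitz on $[0,\rho]$, so $\EE\sup_{[0,\rho]}|G_0-G|\to0$. As $|\mathcal I[G_0]-\mathcal I[G]|\le\frac12\sup_{[0,\rho]}|G_0-G|$, the theorem follows from \eqref{goal} with $t_*=\lambda b$.

\subsection{Mutual information increments}

Let $\widehat\bX$ be the posterior mean of $\bX$ given \eqref{channels} and $\bw_1,\dots,\bw_k$. Let $M_k(r)\equiv\frac1n\EE\|\bX-\widehat\bX\|^2\in[0,\rho]$.

\begin{lemma}[One more measurement, from above]\label{lem:shannon}
The function $f_k$ is continuous and nondecreasing, with $f_k'(r)=M_k(r)/2$ for $r>0$. For $k<m$,
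\[
0\le f_{k+1}(r)-f_k(r)\le\frac1{2n}\ln\big(1+t_{k+1}M_k(r)\big).
\]
\end{lemma}

\begin{IEEEproof}
The I-MMSE formula \cite{GSV} states that, for any bounded random vector $\bX$, the function $r\mapsto I(\bX;\sqrt r\bX+\widetilde\bZ)$ is continuous on $[0,\infty)$ and its derivative is half the minimum mean-square error. Applying it given $(\bW,Y_1,\dots,Y_k)$ proves the first claim. By the chain rule, $n(f_{k+1}(r)-f_k(r))$ is the conditional mutual information
\[
h(Y_{k+1}\,|\,Y_1,\dots,Y_k,\widetilde\bY,\bW)-h(Z_{k+1})\le h\big(Y_{k+1}-\sqrt{t_{k+1}}\,\bw_{k+1}\cdot\widehat\bX\big)-h(Z_{k+1}),
\]
where $h$ denotes differential entropy. Since $\bw_{k+1}$ is independent of $\bX-\widehat\bX$, the residual on the right has variance $1+t_{k+1}M_k(r)$. Its entropy is at most that of a Gaussian with this variance.
\end{IEEEproof}

\subsection{R\'enyi information increments}

Fix $\theta\in(0,1)$ and $q\equiv1+\theta$. Let $\varphi_N$ be the standard Gaussian density on $\RR^N$, let $\varphi\equiv\varphi_1$, and let $c\equiv\int\varphi^q=(2\pi)^{-\theta/2}q^{-1/2}$. For a probability measure $\nu$ on $\RR^n$ and an $N\times n$ matrix $\bB$, define
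\[
p_{\nu,\bB}(\by)\equiv\int\varphi_N(\by-\bB\bx)\,\nu(d\bx),
\qquad
S_\nu(\bB)\equiv c^{-N}\int p_{\nu,\bB}(\by)^q\,d\by .
\]
Thus $-\frac1\theta\ln S_\nu(\bB)$ is the R\'enyi entropy of order $q$ of the output minus that of the noise. By Jensen's inequality, $0<S_\nu(\bB)\le1$.

Let $P\equiv P_0^{\otimes n}$, and let $\bB_{k,r}$ be the $(k+n)\times n$ matrix of the channel \eqref{channels}. It consists of the rows $\sqrt{t_\mu}\,\bw_\mu^\intercal$, $\mu\le k$, and the block $\sqrt r\,\Id$. The R\'enyi analogue of $f_k$ is
\[
f_k^\theta(r)\equiv-\frac1{n\theta}\ln\EE\,S_P(\bB_{k,r})\ \ge0 .
\]

\begin{lemma}[Basic properties]\label{lem:basic}
The following hold.

(a) $f_k^\theta(r)\le f_k(r)+\theta(k+n)/(4n)$.

(b) $I_\theta\equiv f_0^\theta$ does not depend on $n$, and $I_\theta\to I$ uniformly on compact sets as $\theta\to0$.

(c) For $k<m$ and $r\ge0$ there is a random probability measure $\nu$ on $[-K,K]^n$ such that, for all $\delta>0$,
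\begin{equation}\label{chain}
e^{-n\theta[f_k^\theta(r+\delta)-f_k^\theta(r)]}=\EE\,S_\nu(\sqrt\delta\,\Id),
\qquad
e^{-n\theta[f_{k+1}^\theta(r)-f_k^\theta(r)]}=\EE\,S_\nu(\sqrt{t_{k+1}}\,\bw^\intercal),
\end{equation}
where $\bw\sim\mathcal N(0,\Id/n)$ is independent of $\nu$. In particular $f_k^\theta$ is nondecreasing.
\end{lemma}

\begin{IEEEproof}
Write $\bB=\bB_{k,r}$ and $N=k+n$.

(a) If $\by$ denotes the output of \eqref{channels}, Jensen's inequality gives $c^N\EE S_P(\bB)=\EE[p_{P,\bB}(\by)^\theta]\ge e^{-\theta h(\by|\bB)}$. Since $h(\by|\bB)=nf_k(r)+\frac N2\ln(2\pi e)$, we get $nf_k^\theta(r)\le nf_k(r)+\frac N2(1-\theta^{-1}\ln q)$. Finally, $\ln q\ge\theta-\theta^2/2$.

(c) Append to $\bB$ an independent block of rows $\bB'$. By Bayes' rule the new output density is $p_{P,\bB}(\by)\,p_{\nu,\bB'}(\by')$, where $\nu$ is the posterior of $\bX$ given $(\bB,\by)$. Raising this to the power $q$ and integrating yields
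\[
\EE\,S_P\begin{pmatrix}\bB\\ \bB'\end{pmatrix}=\EE\,S_P(\bB)\cdot\EE\,S_\nu(\bB').
\]
In the last factor, $(\bB,\by)$ is drawn independently of $\bB'$ from the probability law proportional to $p_{P,\bB}(\by)^q\,d\by\,\mathbb P(d\bB)$. This defines the law of $\nu$. Note also that $S_P$ is unchanged by orthogonal transformations of the output and by deleting zero rows. The choice $\bB'=\sqrt{t_{k+1}}\,\bw_{k+1}^\intercal$ gives the second identity. The choice $\bB'=\sqrt\delta\,\Id$ gives the first, because a rotation turns the blocks $\sqrt r\,\Id$ and $\sqrt\delta\,\Id$ into $\sqrt{r+\delta}\,\Id$ and $0$. Monotonicity follows from $S_\nu\le1$.

(b) For $k=0$ the integral factorizes. Hence $I_\theta(r)=-\frac1\theta\ln\EE[p(Y)^\theta]+\frac1\theta\ln c$, where $p\le1$ is the density of the scalar $Y=\sqrt rX+Z$. As $\theta\to0$, the first term tends to $h(Y)$ by dominated convergence, since $0\le(1-p^\theta)/\theta\le-\ln p$. The second tends to $-h(Z)$. So $I_\theta\to I$ pointwise. The convergence is locally uniform because each $I_\theta$ is monotone and $I$ is continuous.
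\end{IEEEproof}

The next lemma is the converse of Lemma~\ref{lem:shannon}, with a finite difference in place of the derivative. It holds at every $r$, and its proof uses nothing about $\nu$ except its support.

\begin{lemma}[One more measurement, from below]\label{lem:key}
Fix $\theta\in(0,1)$, $\delta>0$ and $t_*<\infty$. There is a sequence $\varepsilon_n\to0$, depending only on $\theta,\delta,t_*,K$, such that for all $\bt\in[0,t_*]^m$, $k<m$, $r\ge0$ and $d\in[0,\rho]$,
\[
f_k^\theta(r+\delta)-f_k^\theta(r)\ge\frac{\delta d}2
\quad\Longrightarrow\quad
f_{k+1}^\theta(r)-f_k^\theta(r)\ge\frac1{2n}\ln(1+t_{k+1}d)-\frac{\varepsilon_n}n .
\]
\end{lemma}

\begin{IEEEproof}
Let $\nu$ be as in \eqref{chain}, write $\langle\cdot\rangle$ for the average over $\bx\sim\nu$, and put $t=t_{k+1}$. Define
\[
\kappa\equiv\frac{\theta\delta}{2q},\qquad
\bSig\equiv\frac{\langle\bx\bx^\intercal\rangle}{\sqrt n},\qquad
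\bC\equiv(\Id+\bSig)^{-1},\qquad
\xi\equiv\frac{\bx^\intercal\bC\bx}n .
\]
The matrix $\bC$ damps the few directions in which $\nu$ has a very large second moment.

\emph{Step 1: $\xi$ is rarely much smaller than $d$.} For $\ba\in\RR^n$, a Gaussian integral and H\"older's inequality with exponents $q$ and $q/\theta$ give
\[
\big\langle e^{-\kappa\|\bx-\ba\|^2}\big\rangle
=c^{-n}\int p_{\nu,\sqrt\delta\,\Id}(\by)\,\varphi_n(\by-\sqrt\delta\,\ba)^\theta\,d\by
\le S_\nu(\sqrt\delta\,\Id)^{1/q}.
\]
Average this over $\ba\sim\mathcal N(0,\bSig/(2\kappa))$. The left side becomes $\det(\Id+\bSig)^{-1/2}\langle e^{-\kappa n\xi}\rangle$, and $\ln\det(\Id+\bSig)\le{\rm tr}\,\bSig\le K^2\sqrt n$. By Jensen's inequality, \eqref{chain} and the hypothesis, the right side has expectation at most $e^{-\kappa nd}$. Therefore $\EE\langle e^{\kappa n(d-\xi)}\rangle\le e^{K^2\sqrt n/2}$. Using $e^{u_+}\le1+e^u$ and Jensen's inequality again,
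\begin{equation}\label{tail}
\EE\big\langle(d-\xi)_+\big\rangle\le\frac1{\kappa n}\ln\big(1+e^{K^2\sqrt n/2}\big)\le\frac{1+K^2}{\kappa\sqrt n}.
\end{equation}

\emph{Step 2: averaging over part of the new row gives a Gaussian mixture.} Realize the row as
\[
\bw=n^{-1/2}\big(\bC^{1/2}\bU+(\Id-\bC)^{1/2}\bV\big),
\]
where $\bU,\bV$ are standard Gaussian vectors and $\bU,\bV,\nu$ are independent. Given $\nu$, this vector has law $\mathcal N(0,\Id/n)$, as required. Let
\[
p(y)\equiv\big\langle\varphi(y-\sqrt t\,\bw\cdot\bx)\big\rangle,\qquad \bar p(y)\equiv\EE_\bU\,p(y),
\]
so that $S_\nu(\sqrt t\,\bw^\intercal)=c^{-1}\int p^q$. The density $\bar p$ is a mixture, over $\bx\sim\nu$, of Gaussian densities of variance $1+t\xi$. The $q$-th power of such a density has integral $c(1+t\xi)^{-\theta/2}$. By convexity,
\begin{equation}\label{mixture}
c^{-1}\,\EE\int\bar p^{\,q}\le\EE\big\langle(1+t\xi)^{-\theta/2}\big\rangle\le(1+td)^{-\theta/2}+t\,\EE\big\langle(d-\xi)_+\big\rangle .
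\end{equation}

\emph{Step 3: $p$ is close to $\bar p$.} For a unit vector $\be$ we have $\langle(\be\cdot\bC^{1/2}\bx)^2\rangle=\sqrt n\,\be^\intercal\bSig(\Id+\bSig)^{-1}\be\le\sqrt n$. By the Cauchy--Schwarz inequality,
\[
\|\nabla_\bU\,p(y)\|^2=\frac tn\sup_{\|\be\|=1}\big\langle(\be\cdot\bC^{1/2}\bx)\,\varphi'(y-\sqrt t\,\bw\cdot\bx)\big\rangle^2
\le\frac t{\sqrt n}\big\langle\varphi'(y-\sqrt t\,\bw\cdot\bx)^2\big\rangle .
\]
Apply the Gaussian Poincar\'e inequality ${\rm Var}\,F(\bU)\le\EE\|\nabla F(\bU)\|^2$ \cite[Thm.~3.20]{BLM} for each $y$, and integrate over $y$. As $\int\varphi'^2\le1$, we obtain $\EE\int(p-\bar p)^2\le t/\sqrt n$.

Now $p^q\le p\,\bar p^{\,\theta}+p\,|p-\bar p|^\theta$. The average of the first term over $\bU$ is $\bar p^{\,q}$. For the second we use Jensen's inequality and the fact that $p$ is a probability density bounded by $1$. This gives
\begin{equation}\label{close}
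\EE\int p^q-\EE\int\bar p^{\,q}\le\Big(\EE\int p\,(p-\bar p)^2\Big)^{\theta/2}\le\Big(\frac t{\sqrt n}\Big)^{\theta/2}.
\end{equation}

Together, \eqref{tail}, \eqref{mixture} and \eqref{close} show that $\EE S_\nu(\sqrt t\,\bw^\intercal)\le(1+td)^{-\theta/2}+O(n^{-\theta/4})$, with a constant depending only on $\theta,\delta,t_*,K$. Since $1+td\le1+t_*K^2$, taking logarithms in \eqref{chain} proves the lemma with $\varepsilon_n=O(n^{-\theta/4})$.
\end{IEEEproof}

\subsection{Upper and lower bounds}

Let $\bt\in[0,t_*]^m$, let $\bar\alpha\equiv\sup_n m/n$, and fix $\eta\in(0,1]$. We account for the measurements not yet added by
\[
L_k(r)\equiv\frac12\max_{E\in[0,\rho]}\big\{G_k(E)-rE-\eta(\rho-E)^2\big\},
\]
and we call the maximizer $E_k(r)$. Both bounds come from following the infimum over $r$ of the information plus $L_k$ as $k$ goes from $0$ to $m$.

Several facts can be read off the definition. The function $L_k$ is continuous, $E_k(0)=\rho$, and $L_m(0)=0$. We have $L_k(r)\ge-\eta\rho^2/2$, with equality for $r\ge r_*\equiv\bar\alpha t_*+2\rho$, because the bracket is then nonincreasing in $E$. Also
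\begin{equation}\label{start}
\mathcal I[G_0]-\frac{\eta\rho^2}2\le\inf_{r\ge0}\,(I+L_0)(r)\le\mathcal I[G_0].
\end{equation}

Write $E=E_k(r)$. Since $G_k$ is concave, the value of the bracket at $E'$ lies at least $\eta(E'-E)^2$ below its maximum. So if an $|s|$-Lipschitz function is added to the bracket, the new maximum exceeds the new value at $E$ by at most $s^2/(4\eta)$. Adding $-sE'$, or $-\frac1n\ln(1+t_{k+1}E')$, we find
\begin{gather}
L_k(r+s)\le L_k(r)-\frac{sE}2+\frac{s^2}{8\eta}\qquad(s\ge-r),\label{Lr}\\
0\le L_{k+1}(r)-L_k(r)+\frac1{2n}\ln(1+t_{k+1}E)\le\frac{t_*^2}{8\eta n^2}.\label{Lk}
\end{gather}

\begin{proposition}[Upper bound]\label{prop:upper}
$i_n(\bt)\le\mathcal I[G_0]+o(1)$, uniformly in $\bt\in[0,t_*]^m$.
\end{proposition}

\begin{IEEEproof}
Let $u_k\equiv\min_{r\ge0}(f_k+L_k)(r)$. The minimum exists because the function is continuous, and nondecreasing beyond $r_*$. For $k<m$, let $r$ be a minimizer and $E=E_k(r)$.

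We claim that $M_k(r)\le E$. If $r=0$, this holds because $E=\rho$. If $r>0$, then Lemma~\ref{lem:shannon} and \eqref{Lr} give, as $s\downarrow0$,
\[
0\le(f_k+L_k)(r-s)-(f_k+L_k)(r)\le\frac s2\big(E-M_k(r)\big)+o(s),
\]
which proves the claim. Lemma~\ref{lem:shannon} and \eqref{Lk} now yield $u_{k+1}\le(f_{k+1}+L_{k+1})(r)\le u_k+t_*^2/(8\eta n^2)$. Moreover $u_m\ge f_m(0)-\eta\rho^2/2$, and $u_0\le\mathcal I[G_0]$ by \eqref{start}. Hence
\[
i_n(\bt)\le\mathcal I[G_0]+\frac{\eta\rho^2}2+\frac{\bar\alpha t_*^2}{8\eta n}.
\]
Take $\eta=n^{-1/2}$.
\end{IEEEproof}

\begin{proposition}[Lower bound]\label{prop:lower}
$i_n(\bt)\ge\mathcal I[G_0]-o(1)$, uniformly in $\bt\in[0,t_*]^m$.
\end{proposition}

\begin{IEEEproof}
Fix $\theta$ and $\delta$, take $n\ge t_*/\delta$, and let $v_k\equiv\inf_{r\ge0}(f_k^\theta+L_k)(r)$, which is finite. For $k<m$ and any $r\ge0$, put $E=E_k(r)$ and $\Delta\equiv(f_k^\theta+L_k)(r)-v_k\ge0$. From $(f_k^\theta+L_k)(r+\delta)\ge v_k$ and \eqref{Lr},
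\[
f_k^\theta(r+\delta)-f_k^\theta(r)\ge\frac{\delta E}2-\frac{\delta^2}{8\eta}-\Delta .
\]
The left side is also nonnegative, so Lemma~\ref{lem:key} applies with $d=\big(E-\frac\delta{4\eta}-\frac{2\Delta}\delta\big)_+$. Combining it with \eqref{Lk},
\begin{align*}
(f_{k+1}^\theta+L_{k+1})(r)
&\ge v_k+\Delta-\frac{t_*}{2n}(E-d)-\frac{\varepsilon_n}n\\
&\ge v_k+\Delta\Big(1-\frac{t_*}{n\delta}\Big)-\frac1n\Big(\frac{t_*\delta}{8\eta}+\varepsilon_n\Big).
\end{align*}
The term containing $\Delta$ is nonnegative and $r$ is arbitrary. Therefore $v_{k+1}\ge v_k-\frac1n\big(\frac{t_*\delta}{8\eta}+\varepsilon_n\big)$.

At $k=m$, Lemma~\ref{lem:basic}(a) gives $v_m\le f_m^\theta(0)\le i_n(\bt)+\theta(\bar\alpha+1)/4$. At $k=0$, the infimum of $I_\theta+L_0$ may be restricted to $[0,r_*]$, because this function is nondecreasing beyond $r_*$. Summing over $k$ and using \eqref{start},
\[
i_n(\bt)\ge\mathcal I[G_0]-\sup_{[0,r_*]}|I_\theta-I|-\frac{\eta\rho^2}2-\bar\alpha\Big(\frac{t_*\delta}{8\eta}+\varepsilon_n\Big)-\frac{\theta(\bar\alpha+1)}4 .
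\]
No error term depends on $\bt$. Let $n\to\infty$, then $\delta\to0$, and finally $\eta,\theta\to0$, using Lemma~\ref{lem:basic}(b).
\end{IEEEproof}

Propositions~\ref{prop:upper} and~\ref{prop:lower} give \eqref{goal}, and with it Theorem~\ref{thm}.

\appendix[Product matrices satisfy (H)]

Let $\bA$ be the product in \eqref{product}, so that $\bT=\bA^\intercal\bA$. Let $\bA_0$ be the same product with each $\bB_j$ replaced by $\bB_j-\EE\bB_j$. Each $\EE\bB_j$ has rank at most one, so $\bA-\bA_0$ has rank at most $\ell$. By interlacing, for every $x$, the numbers of eigenvalues of $\bT$ and of $\bA_0^\intercal\bA_0$ that exceed $x$ differ by at most $\ell$.

Applying (MP) $\ell$ times, starting from $\bD=\Id$ and rescaling each factor, shows that the spectral law of $\bA_0^\intercal\bA_0$ converges in probability to a deterministic law. (If some factor has variance zero, then $\bA_0=0$ and this is trivial.) Hence $\tau_n$ converges to the same law, which is the first half of (H).

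An $N'\times N$ matrix with i.i.d. centered subgaussian entries has operator norm at most $C(\sqrt{N'}+\sqrt N+s)$ with probability at least $1-2e^{-s^2}$, where $C$ depends only on the law of the entries \cite[Thm.~4.4.5]{Vershynin}. So there is $b>0$ with $\mathbb P(\|\bA_0\|^2>b)\le2\ell e^{-n}$. Outside this event, at most $\ell$ eigenvalues of $\bT$ exceed $b$. Thus $\pi_n\equiv\tau_n((b,\infty))$ satisfies $\EE\pi_n^2=O(n^{-2})$. Also $\EE\,{\rm tr}\,\bT\le\prod_j(\EE\|\bB_j\|_{\rm F}^2/n)=O(n^\ell)$. By the Cauchy--Schwarz inequality and the concavity of $\ln^2$ on $[e,\infty)$,
\[
\EE\int_{(b,\infty)}\ln(1+x)\,\tau_n(dx)\le\EE\big[\pi_n\ln(e+{\rm tr}\,\bT)\big]\le(\EE\pi_n^2)^{1/2}\ln(e+\EE\,{\rm tr}\,\bT)=O\Big(\frac{\ln n}n\Big).
\]
This is the second half of (H).

\end{document}
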